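\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ran}{\operatorname{Ran}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries Bounded Differences and Level Decompositions for\\[2mm]
Deformations of the Braid Arrangement}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a finite nonempty set $A\subseteq\R_{\ge0}$, let
$F_\ell(\mathfrak A^A,x)$ be the exponential generating function for the
level-$\ell$ regions of the arrangements $x_i-x_j=\pm c$, $c\in A$. We give
a short proof of the theorem of Chen, Wang, Yang, and Zhao that
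\[
F_\ell(\mathfrak A^A,x)=\bigl(F_1(\mathfrak A^A,x)\bigr)^\ell .
\]
On any region, the relation ``$x_i-x_j$ is bounded above'' is a total
preorder on the indices. Its classes factor the region uniquely into
relatively bounded regions, and their number is the level. The argument
works directly from the definitions, with no encoding by paths or graphs,
no structure theory of polyhedra, and no division into cases. It applies
equally to nonsymmetric deformations and to faces. We also give short
derivations of the three companion theorems on the characteristic
polynomial, the Stirling convolution, and Raney numbers.
\end{abstract}

\noindent
\textbf{2020 Mathematics Subject Classification.} Primary 52C35; Secondary
05A15, 05A19.\\[7pt]
\textbf{Keywords.} deformation of the braid arrangement; region level; total
preorder; characteristic polynomial; Stirling convolution; Raney number.

\section{Introduction}

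Throughout, $[n]=\{1,\ldots,n\}$, and $A$ is a finite nonempty set of
nonnegative real numbers. The \emph{symmetric deformation} $\A_n^A$ of the
braid arrangement consists of the hyperplanes
\[
x_i-x_j=c,\qquad i,j\in[n],\quad i\ne j,\quad c\in A,
\]
in $\R^n$. A \emph{region} of an arrangement $\A$ is a component of its
complement or, equivalently, a nonempty set obtained by choosing one open
side of every hyperplane and intersecting these half-spaces. The
\emph{level} of a set $X\subseteq\R^n$, introduced by
Ehrenborg~\cite{Ehrenborg}, is the least dimension of a linear subspace $W$
for which the Euclidean distance $d(\bm x,W)$ is bounded on $X$. Let $r(\A)$
count all regions of $\A$, and let $r_\ell(\A)$ count those of level $\ell$.
For the sequence $\mathfrak A^A=(\A_1^A,\A_2^A,\ldots)$, put
\[
F_\ell(\mathfrak A^A,x)=\sum_{n\ge1}r_\ell(\A_n^A)\frac{x^n}{n!}.
\]

The four theorems of this introduction are due to Chen, Wang, Yang, and
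Zhao~\cite[Theorems~1.1--1.4]{CWYZ}. Our purpose is to give a simpler proof
of the first, which is their main decomposition theorem, and to derive the
others from that proof.

\begin{theorem}\label{main-1}
Let $A\subseteq\R_{\ge0}$ be finite and nonempty, and let $\ell\ge1$. Then
\[
F_\ell(\mathfrak A^A,x)=\bigl(F_1(\mathfrak A^A,x)\bigr)^\ell .
\]
In terms of coefficients, for all $n\ge1$,
\begin{equation}\label{level-identity}
r_\ell(\A_n^A)=
\sum_{\substack{n_1+\cdots+n_\ell=n\\ n_1,\ldots,n_\ell\ge1}}
\binom{n}{n_1,\ldots,n_\ell}\prod_{p=1}^{\ell}r_1(\A_{n_p}^A).
\end{equation}
\end{theorem}

The \emph{flats} of an arrangement $\A$ in $\R^n$ are the nonempty
intersections of its hyperplanes, together with $\R^n$. Under reverse
inclusion they form a poset $L(\A)$ with M\"obius function $\mu$, and
$\chi(\A,t)=\sum_{X\in L(\A)}\mu(\R^n,X)\,t^{\dim X}$ is the
\emph{characteristic polynomial}.

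\begin{theorem}\label{main-2}
Let $A\subseteq\R_{\ge0}$ be finite and nonempty, and let $n\ge1$. Then
\[
\chi(\A_n^A,t)=\sum_{\ell=1}^n(-1)^{n-\ell}r_\ell(\A_n^A)\binom t\ell .
\]
\end{theorem}

A symmetric deformation is of \emph{Catalan type} if it contains the
hyperplanes $x_i=x_j$, and of \emph{semiorder type} otherwise. The next
theorem compares the two types. Its sum over all levels is an identity of
Stanley~\cite{Stanley1996}; see also~\cite[Theorem~7.1]{PS}.

\begin{theorem}\label{main-3}
Suppose that $0\in A$ and that $A^*=A\setminus\{0\}\ne\emptyset$. Then, for
all $\ell\ge1$,
\[
F_\ell(\mathfrak A^{A^*},x)=F_\ell(\mathfrak A^A,1-e^{-x}).
\]
In terms of the unsigned Stirling numbers $c(n,k)$ of the first kind,
\begin{equation}\label{Stirling}
r_\ell(\A_n^A)=\sum_{k=1}^n c(n,k)\,r_\ell(\A_k^{A^*})\qquad(n\ge1).
\end{equation}
\end{theorem}

The choice $A=[0,m]=\{0,1,\ldots,m\}$ gives the \emph{$m$-Catalan
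arrangement}. Its level counts are expressed by the \emph{Raney numbers}
$\Ran_{p,r}(q)=\frac{r}{pq+r}\binom{pq+r}{q}$.

\begin{theorem}\label{main-4}
If $m\ge1$ and $1\le\ell\le n$, then
\[
r_\ell(\A_n^{[0,m]})=n!\,\Ran_{m+1,m\ell}(n-\ell).
\]
\end{theorem}

We know of three earlier approaches to Theorem~\ref{main-1}. The original
proof~\cite{CWYZ} passes from a region to a sign matrix and then to a
labeled Dyck path. It treats the two types separately, and for semiorder
type it also uses incomparability graphs and two lemmas on independence of
a chosen point. The second approach goes back to Hetyei~\cite{Hetyei}, who
used a variant of Farkas' lemma and flow decomposition to label regions by
weighted digraphs, and then split these digraphs into strong components.
Chen, Fu, Wang, and Yang~\cite{CFWY} showed that the level is the number of
components. The third approach specializes Zaslavsky's level formula for
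arbitrary arrangements~\cite{Zaslavsky2003}. It is due to Southerland,
Southern, and Zhou~\cite{SSZ}, who also prove that formula bijectively from
three lemmas on recession cones.

The closest argument to ours, and the most elementary one we know, is the
unweighted digraph proof of Chen, Fu, Liang, and
Wang~\cite[Section~3]{CFLW}. It constructs a digraph, orders its strong
components linearly, and bounds coordinate differences along directed
paths. It then computes the level by means of a cone and checks that the
resulting map is well defined, injective, and surjective.

The path and digraph proofs construct blocks of indices combinatorially and
then prove that differences within a block are bounded. We take boundedness
as the \emph{definition} of the blocks, by writing
\[
i\preceq j\quad\Longleftrightarrow\quad
x_i-x_j\text{ is bounded above on the region}.
\]
This relation involves no choice of point and is already transitive. Hence
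there are no components to form or to order, and no estimates along paths.
The single hyperplane $x_i-x_j=\max A$ shows both that the relation is total
and that different blocks lie far apart.

The decomposition itself is not new. The statement of
Lemma~\ref{factorization} is a geometric form of Hetyei's structure
theorem~\cite[Theorems~2.10 and~2.16]{Hetyei}. The device of translating
blocks apart occurs in~\cite{CWYZ}, as do the subspace and the scaling
argument in Lemma~\ref{level}. The preorder can also be viewed as a dual
description of the recession cone used in~\cite{AR,SSZ}; compare the remark
in~\cite[Section~3]{SSZ} on the hyperplanes from which a region recedes
arbitrarily far. Our contribution is the shorter proof that results from
starting with the preorder.

Section~\ref{sec-2} contains the whole proof of Theorem~\ref{main-1} and
quotes no other result. Section~\ref{sec-3} obtains Theorem~\ref{main-2}
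from Zaslavsky's region count by double counting. Section~\ref{sec-4} proves
Theorem~\ref{main-3}, including Stanley's identity. Section~\ref{sec-5}
deduces Theorem~\ref{main-4} from the classical total number of $m$-Catalan
regions. Appendix~\ref{app} shows that the argument of Section~\ref{sec-2}
also covers the nonsymmetric deformations and the faces considered
in~\cite{CFWY,CFLW}.

\section{Level decompositions via bounded differences}\label{sec-2}

Put $a=\max A$. For a nonempty set $B\subseteq[n]$, let $\A_B^A$ be the copy
of $\A_{|B|}^A$ in $\R^B$. A region is \emph{relatively bounded} if every
difference $x_i-x_j$ is bounded on it.

Let $(B_1,\ldots,B_k)$ be an ordered partition of $[n]$ into nonempty
blocks, and let $\Delta_p$ be a region of $\A_{B_p}^A$ for each $p$. The
\emph{stack} with factors $\Delta_1,\ldots,\Delta_k$ is
\begin{equation}\label{stack}
\Delta_1*\cdots*\Delta_k=
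\bigl\{\bm x\in\Delta_1\times\cdots\times\Delta_k:
x_i-x_j>a\text{ for }i\in B_p,\ j\in B_q,\ p<q\bigr\}.
\end{equation}
Write $\bm v_p$ for the indicator vector of $B_1\cup\cdots\cup B_p$. A stack
has three immediate properties.
\begin{enumerate}
\item[(S1)] \emph{It projects onto each factor.} A factor is unchanged when
a constant is added to all its coordinates. Given a point of one factor, we
can therefore shift points of the others until the inequalities
in~\eqref{stack} hold.
\item[(S2)] \emph{It is a region of $\A_n^A$.} It is nonempty by (S1). Since
$a$ is the largest offset, the conditions in~\eqref{stack} amount to
choosing a side of every hyperplane.
\item[(S3)] \emph{It is closed under adding $t\bm v_p$ for $t\ge0$.} This
operation preserves differences within blocks and decreases none of the
differences in~\eqref{stack}.
\end{enumerate}

\begin{lemma}\label{factorization}
Every region $\Delta$ of $\A_n^A$ is a stack of relatively bounded regions
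in exactly one way.
\end{lemma}

\begin{proof}
Write $i\preceq j$ if $x_i-x_j$ is bounded above on $\Delta$. This relation
is reflexive and transitive. For $i\ne j$, the region lies on one side of
the hyperplane $x_i-x_j=a$, so
\begin{equation}\label{key}
i\not\preceq j
\quad\Longrightarrow\quad x_i-x_j>a\text{ on }\Delta
\quad\Longrightarrow\quad j\preceq i .
\end{equation}
Thus $\preceq$ is a total preorder. Let $B_1\succ\cdots\succ B_k$ be its
classes, and let $\Delta_p$ be the region of $\A_{B_p}^A$ containing the
projection of $\Delta$. By~\eqref{key} we have
$\Delta\subseteq\Delta_1*\cdots*\Delta_k$, and equality holds because both
sets are regions. By (S1), the projection of $\Delta$ is all of $\Delta_p$.
Hence $\Delta_p$ is relatively bounded, by the definition of $B_p$.

For uniqueness, write $\Delta$ in any way as a stack of relatively bounded
regions. Then $x_i-x_j$ is bounded if $i$ and $j$ share a block. By (S3), it
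is unbounded above if the block of $i$ precedes that of $j$. So the blocks
are the classes of $\preceq$ in decreasing order, and by (S1) the factors
are the projections of $\Delta$.
\end{proof}

\begin{lemma}\label{level}
A stack $\Delta$ of $k$ relatively bounded regions has level $k$.
\end{lemma}

\begin{proof}
The vectors that are constant on each block form a subspace $W$ with basis
$\bm v_1,\ldots,\bm v_k$. Differences within blocks are bounded on $\Delta$,
so $d(\,\cdot\,,W)$ is bounded on $\Delta$. Conversely, let $U$ be a linear
subspace with $d(\,\cdot\,,U)\le\rho$ on $\Delta$, and fix $\bm x\in\Delta$.
By (S3),
\[
t\,d(\bm v_p,U)\le d(\bm x+t\bm v_p,U)+d(\bm x,U)\le2\rho
\qquad\text{for all }t>0 .
\]
Hence every $\bm v_p$ lies in $U$, and $\dim U\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
By the two lemmas, the level of a region is the number of its relatively
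bounded factors. In particular, a region has level one exactly when it is
relatively bounded. A level-$\ell$ region of $\A_n^A$ therefore amounts to
an ordered partition of $[n]$ into $\ell$ blocks with a level-one region on
each block. Counting these by block sizes gives~\eqref{level-identity}.
\end{proof}

\begin{exam}
Let $A=\{1\}$, and consider the region of $\A_4^A$ given by
\[
|x_1-x_2|<1,\quad |x_2-x_3|<1,\quad x_1-x_3>1,\quad
x_4-x_i>1\ \ (i=1,2,3).
\]
Its classes are $\{4\}\succ\{1,2,3\}$, so its level is $2$. Here
$1\preceq3$, although no single hyperplane bounds $x_1-x_3$ from above. A
graph model detects this bound by a path through the index $2$, whereas
$\preceq$ contains it by definition.
\end{exam}

\section{The binomial-basis expansion by double counting}\label{sec-3}

We use Zaslavsky's theorem~\cite{Zaslavsky1975} that
$r(\A)=(-1)^n\chi(\A,-1)$ for every arrangement $\A$ in $\R^n$. The first
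count below is a reciprocity of the kind found by
Stanley~\cite{Stanley1973} for chromatic polynomials; versions for
arrangements appear in~\cite{Athanasiadis2010,Wang}. For a different short
proof of Theorem~\ref{main-2}, by deletion and restriction, see
Zhang~\cite{Zhang}.

\begin{proof}[Proof of Theorem~\ref{main-2}]
Write $\A=\A_n^A$, and let $t$ be a positive integer. For a coloring
$\bm f\in[t]^n$, let $\A_{\bm f}$ consist of the hyperplanes $x_i-x_j=c$ of
$\A$ with $f_i=f_j$. We compute $N=\sum_{\bm f}r(\A_{\bm f})$ in two ways.

A flat $X$ of $\A$ is a flat of $\A_{\bm f}$ exactly when $X+\bm f=X$. In
that case $\A_{\bm f}$ includes every hyperplane of $\A$ containing $X$, so
$\mu(\R^n,X)$ is the same in both posets. Moreover, $X$ is a translate of
the space of vectors constant on the blocks of some partition of $[n]$ into
$\dim X$ blocks. Thus $X+\bm f=X$ for exactly $t^{\dim X}$ colorings.
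Applying Zaslavsky's theorem to each $\A_{\bm f}$ gives
\[
N=\sum_{X\in L(\A)}(-1)^{n-\dim X}\mu(\R^n,X)\,t^{\dim X}
=(-1)^n\chi(\A,-t).
\]

On the other hand, a region of $\A_{\bm f}$ is a choice of a region of
$\A_B^A$ for each nonempty color class $B$. Factor these regions by
Lemma~\ref{factorization}, and concatenate the lists of factors in order of
color. The result is a list of relatively bounded regions on the blocks of
an ordered partition of $[n]$, with a weakly increasing sequence of colors.
Stacking the factors of each color reverses the construction. By
Section~\ref{sec-2} there are $r_\ell(\A)$ uncolored lists of length $\ell$,
so
\[
N=\sum_{\ell=1}^n r_\ell(\A)\binom{t+\ell-1}{\ell}
=\sum_{\ell=1}^n(-1)^\ell r_\ell(\A)\binom{-t}{\ell}.
\]
The two polynomials in Theorem~\ref{main-2} thus agree at every negative
integer, and so they are equal.
\end{proof}

\section{Stirling convolution from total region counts}\label{sec-4}

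Let $G_A(x)=1+\sum_{n\ge1}r(\A_n^A)\,x^n/n!$. Summing Theorem~\ref{main-1}
over $\ell$ gives $G_A(x)=\bigl(1-F_1(\mathfrak A^A,x)\bigr)^{-1}$, and
hence
\begin{equation}\label{closed-form}
F_\ell(\mathfrak A^A,x)=\Bigl(1-\frac1{G_A(x)}\Bigr)^{\ell}.
\end{equation}
The case $\ell=1$ is Stanley's formula for relatively bounded
regions~\cite[Theorem~1.2]{Stanley1996}, which Hetyei~\cite{Hetyei} derived
in this way. By~\eqref{closed-form}, a change of variable relating two total
series also relates the series of each level. Theorem~\ref{main-3} therefore
needs no level-preserving bijection. It suffices to have the following
identity, which we prove by a standard Euler characteristic count.

\begin{lemma}[Stanley~\cite{Stanley1996}]\label{total}
If $0\in A$ and $A^*=A\setminus\{0\}\ne\emptyset$, then
$G_{A^*}(x)=G_A(1-e^{-x})$.
\end{lemma}

\begin{proof}
Cut the regions of $\A_n^{A^*}$ by the hyperplanes $x_i=x_j$, one at a time,
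keeping the pieces of all dimensions. If a hyperplane meets a relatively
open convex set of dimension $d$ without containing it, it cuts the set into
three such sets, of dimensions $d$, $d$, and $d-1$. The sum of
$(-1)^{n-\dim P}$ over all pieces $P$ therefore keeps its initial value
$r(\A_n^{A^*})$.

On each final piece, the equalities $x_i=x_j$ define a partition of $[n]$.
Fix a partition with $k$ blocks, and identify the space of vectors constant
on its blocks with $\R^k$. For $i,j$ in the same block, the hyperplanes
$x_i-x_j=c$ with $c\in A^*$ miss this space. For $i,j$ in different blocks,
the hyperplanes $x_i-x_j=c$ with $c\in A$ restrict to those of $\A_k^A$. So
the pieces with this partition are the regions of $\A_k^A$, and
\[
r(\A_n^{A^*})=\sum_{k=1}^n(-1)^{n-k}S(n,k)\,r(\A_k^A),
\]
where $S(n,k)$ counts the partitions of $[n]$ into $k$ blocks. The lemma
follows because $\sum_n(-1)^{n-k}S(n,k)\,x^n/n!=(1-e^{-x})^k/k!$.
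\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Substituting Lemma~\ref{total} into~\eqref{closed-form} gives the first
identity. To obtain~\eqref{Stirling}, replace $x$ by $-\log(1-x)$ and use
$(-\log(1-x))^k/k!=\sum_n c(n,k)\,x^n/n!$.
\end{proof}

\section{Raney numbers for m-Catalan arrangements}\label{sec-5}

We quote two classical facts, neither of which involves levels. First, the
$m$-Catalan arrangement in $\R^n$ has $n!\,\Ran_{m+1,1}(n)$
regions~\cite{Athanasiadis1996,Stanley1996}. Second, the series
$G(x)=\sum_{q\ge0}\Ran_{m+1,1}(q)\,x^q$ satisfies
\begin{equation}\label{Raney}
G=1+xG^{m+1},\qquad
G^r=\sum_{q\ge0}\Ran_{m+1,r}(q)\,x^q\quad(r\ge1);
\end{equation}
see~\cite[Sections~5.4 and~7.5]{GKP}.

\begin{proof}[Proof of Theorem~\ref{main-4}]
We have $G_{[0,m]}=G$, and the first equation in~\eqref{Raney} gives
$1-1/G=xG^m$. By~\eqref{closed-form},
\[
F_\ell(\mathfrak A^{[0,m]},x)=x^\ell G(x)^{m\ell}.
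\]
By the second equation in~\eqref{Raney}, the coefficient of $x^n$ on the
right is $\Ran_{m+1,m\ell}(n-\ell)$.
\end{proof}

\appendix
\section{Nonsymmetric deformations and faces}\label{app}

Let $\A$ be any finite arrangement of hyperplanes $x_i-x_j=c$ in $\R^n$,
with at least one hyperplane for every pair $\{i,j\}$. For a nonempty set
$B\subseteq[n]$, the equations with $i,j\in B$ define an arrangement $\A_B$
in $\R^B$. A \emph{face} is a nonempty intersection obtained by choosing,
for every hyperplane, either an open side or the hyperplane itself. Let
$f_{d,\ell}(\A)$ count the faces of dimension $d$ and level $\ell$. The
argument of Section~\ref{sec-2} also gives the decomposition of faces
in~\cite[Section~3]{CFLW}.

\begin{theorem}
For all $d,\ell\ge1$,
\[
f_{d,\ell}(\A)=\sum_{(B_1,\ldots,B_\ell)}\ \sum_{d_1+\cdots+d_\ell=d}\
\prod_{p=1}^{\ell}f_{d_p,1}(\A_{B_p}),
\]
where the first sum is over the ordered partitions of $[n]$ into $\ell$
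nonempty blocks.
\end{theorem}

\begin{proof}
For each ordered pair $i\ne j$, let $a_{ij}$ be the largest $c$ for which
the hyperplane $x_i-x_j=c$ belongs to $\A$. Define stacks of faces
by~\eqref{stack}, with $a_{ij}$ in place of $a$. Properties (S1)--(S3) hold
for faces, with the same justifications. On a given face, either
$x_i-x_j\le a_{ij}$ throughout or $x_i-x_j>a_{ij}$ throughout,
so~\eqref{key} also holds with $a_{ij}$ in place of $a$.

The proofs of Lemmas~\ref{factorization} and~\ref{level} now apply with
``face'' in place of ``region''. Thus stacking is a bijection from lists of
$\ell$ level-one faces, on the blocks of an ordered partition, to faces of
level $\ell$. Finally, a stack is a nonempty open subset of the product of
its factors, so its dimension is the sum of their dimensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
D.~Armstrong and B.~Rhoades, The Shi arrangement and the Ish arrangement,
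\emph{Trans. Amer. Math. Soc.} 364 (2012), 1509--1528.

\bibitem{Athanasiadis1996}
C.~A. Athanasiadis, Characteristic polynomials of subspace arrangements and
finite fields, \emph{Adv. Math.} 122 (1996), 193--233.

\bibitem{Athanasiadis2010}
C.~A. Athanasiadis, A combinatorial reciprocity theorem for hyperplane
arrangements, \emph{Canad. Math. Bull.} 53 (2010), 3--10.

\bibitem{CFLW}
Y.~Chen, H.~Fu, W.~Liang, and S.~Wang, Level of faces for exponential
sequence of arrangements, arXiv:2601.12328.

\bibitem{CFWY}
Y.~Chen, H.~Fu, S.~Wang, and J.~Yang, Level of regions for deformed braid
arrangements, arXiv:2411.02971.

\bibitem{CWYZ}
Y.~Chen, S.~Wang, J.~Yang, and C.~Zhao, Level decompositions for symmetric
deformations of the braid arrangement, arXiv:2410.10198 (revised version).

\bibitem{Ehrenborg}
R.~Ehrenborg, Counting faces in the extended Shi arrangement,
\emph{Adv. in Appl. Math.} 109 (2019), 55--64.

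\bibitem{GKP}
R.~L. Graham, D.~E. Knuth, and O.~Patashnik, \emph{Concrete Mathematics},
2nd ed., Addison-Wesley, 1994.

\bibitem{Hetyei}
G.~Hetyei, Labeling regions in deformations of graphical arrangements,
arXiv:2312.06513.

\bibitem{PS}
A.~Postnikov and R.~P. Stanley, Deformations of Coxeter hyperplane
arrangements, \emph{J. Combin. Theory Ser. A} 91 (2000), 544--597.

\bibitem{SSZ}
F.~Southerland, L.~Southern, and S.~Zhou, Region level via centralization
for hyperplane arrangements and beyond, arXiv:2511.09653.

\bibitem{Stanley1973}
R.~P. Stanley, Acyclic orientations of graphs, \emph{Discrete Math.} 5
(1973), 171--178.

\bibitem{Stanley1996}
R.~P. Stanley, Hyperplane arrangements, interval orders, and trees,
\emph{Proc. Natl. Acad. Sci. USA} 93 (1996), 2620--2625.

\bibitem{Wang}
S.~Wang, M\"obius conjugation and convolution formulae, arXiv:1209.2769.

\bibitem{Zaslavsky1975}
T.~Zaslavsky, Facing up to arrangements: face-count formulas for partitions
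of space by hyperplanes, \emph{Mem. Amer. Math. Soc.} 1 (1975), no.~154.

\bibitem{Zaslavsky2003}
T.~Zaslavsky, Faces of a hyperplane arrangement enumerated by ideal
dimension, with application to plane, plaids, and Shi,
\emph{Geom. Dedicata} 98 (2003), 63--80.

\bibitem{Zhang}
N.~Zhang, Characteristic polynomials of deformations of Coxeter arrangements
via levels of regions, arXiv:2411.03756.

\end{thebibliography}

\end{document}
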